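\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

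\begin{document}
\title[Hyperelliptic curves]{Coherent systems on hyperelliptic curves:\\
Brill--Noether loci and Hodge polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study vector bundles and coherent systems on a hyperelliptic curve of any genus through their direct images on the projective line. We solve the Brill--Noether problem for stable bundles of every rank: we decide which Brill--Noether loci are non-empty and find all their irreducible components and dimensions. For every type $(n,d,k)$ and every $\alpha>0$ we decompose the moduli space of $\alpha$-stable coherent systems into irreducible strata of known dimension and give a finite formula for its Hodge polynomial. For $k>(g-1)n$ we obtain explicit necessary and sufficient conditions for non-emptiness. This completes the existence problem for coherent systems in genus 2.
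\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$. A vector bundle $E$ on $C$ of rank $n$ and degree $d$, together with a $k$-dimensional space $V$ of its sections, forms a {\it coherent system of type $(n,d,k)$}. Given a real number $\alpha$, put
$$
\mu_\alpha(E,V):=\frac{d+\alpha k}{n}.
$$
One calls $(E,V)$ {\it $\alpha$-stable} if $\mu_\alpha$ is smaller on every proper subsystem, and {\it $\alpha$-semistable} if it is never larger. The $\alpha$-stable systems have a moduli space $G(\alpha;n,d,k)$. For small $\alpha$ this is closely related to the {\it Brill--Noether locus} $B(n,d,k)$ of stable bundles with $h^0(E)\geq k$. Both have expected dimension
$$
\beta:=n^2(g-1)+1-kh,\qquad\mbox{where}\quad h:=k-d+n(g-1).
$$
One wants to know when these spaces are non-empty, what their components are and what their cohomology is (see the survey \cite{new}).

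For $g=0$ and $g=1$ the moduli spaces are smooth and irreducible \cite{ln1,lne}. Lange and Newstead computed their Hodge polynomials for $g=0$, $k=1$ in \cite{ln3}, which is the starting point of this paper, and in some cases for $g=1$ in \cite{lnh}. For $g\geq2$ the same method of flips works when $k=1$ \cite{th,mr2} and in certain cases with $k<n$ and $\alpha$ large \cite{bgmmn,gm}. In general it breaks down, because the groups $\Ext^2$ between coherent systems do not vanish. The moduli spaces can then be singular, reducible and of excess dimension. Non-emptiness has been settled for $k\leq n$ \cite{bgmmn} and for $d\leq 2n$ \cite{bgmmn2}, and there are sufficient conditions on general curves \cite{tei}.

From now on $C$ is hyperelliptic of genus $g\geq2$. Building on \cite{bgn,mer}, Brambila-Paz, Mercat, Newstead and Ongay \cite{bmno} came close to determining the non-empty loci $B(n,d,k)$ on such a curve. A complete answer was known for $g\leq4$ (see \cite{ln4}). Our first result gives it in every genus. Suppose $n\geq2$, $k,h\geq1$ and $0<\mu:=d/n<2g-2$, and write
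\begin{equation}\label{eqs}
s:=\lceil \mu/2\rceil,\qquad s':=\lceil g-1-\mu/2\rceil .
\end{equation}
Then
$$
B(n,d,k)\neq\emptyset\quad\Longleftrightarrow\quad
\left\lceil\frac ks\right\rceil+\left\lceil\frac h{s'}\right\rceil\leq 2n
\ \mbox{ and }\ (d,k)\neq((2s-1)n,sn).
$$
We also list the irreducible components with their dimensions (Theorem \ref{thmbn}).

Our second result is a finite formula for the Hodge polynomial of $G(\alpha;n,d,k)$ (Theorem \ref{thmhodge}). There is no restriction on $(n,d,k)$ or on $\alpha>0$, and the space need not be smooth. The formula decides non-emptiness and gives the dimension in all cases.

Both results come from comparing $E$ with its direct image on $\PP^1$. For line bundles on general covers of $\PP^1$, the splitting type of the direct image is the basis of the work of H.~Larson, of Cook-Powell and Jensen, and of Larson, Larson and Vogt \cite{lar,cj,llv}. For line bundles on hyperelliptic curves see also \cite{bd}. We show that for a double cover the obstructions to this comparison vanish, in every rank, for reasons of slope.

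These vanishing statements are proved in section 2. In section 3 we find all splitting types of stable bundles and prove that the splitting loci are smooth and irreducible. The Brill--Noether loci are determined in section 4. In section 5 we decompose $G(\alpha;n,d,k)$ into irreducible strata, and in section 6 we compute its Hodge polynomial. In section 7 we analyse the flips for $k>(g-1)n$ and obtain explicit conditions for non-emptiness. Together with \cite{bgmmn}, these cover all types in genus 2 (Corollary \ref{corg2}).

The ground field is $\CC$, except that in section 6 we also count points over finite fields. Section 2 is valid over any field of characteristic $\neq2$.

\section{The set up}

Let $\pi:C\ra\PP^1$ be the double cover, with equation $y^2=f$, where $f\in H^0(\cO(2g+2))$. Let $\iota$ be the involution and $H:=\pi^*\cO(1)$. We write $E(j):=E\otimes H^j$. The canonical bundle is $K=H^{g-1}$.

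The direct images of bundles $E,E',E''$ will always be denoted by $F,F',F''$. If $E$ has rank $n$ and degree $d$, then $F$ has rank $2n$ and degree $d-n(g+1)$. To give $E$ is the same as to give $F$ together with the action $\varphi:F\ra F(g+1)$ of $y$, subject to $\varphi^2=f$ (see \cite{bnr}). By adjunction and duality for $\pi$,
\begin{equation}\label{eqadj}
\begin{gathered}
\Hom(H^j,E)=\Hom(\cO(j),F),\qquad \pi_*(E^*(g+1))\simeq F^*,\\
\Hom(E,H^j)=\Hom(F,\cO(j-g-1)).
\end{gathered}
\end{equation}
For a line bundle $L$, the line subbundles $\cO(a)\subset\pi_*L$ correspond to the effective divisors $D$ with $L\simeq H^a(D)$ which contain no fibre of $\pi$. If $\deg D=j$, we have
\begin{equation}\label{eqline}
0\ra\cO(a)\ra\pi_*L\ra\cO(a+j-g-1)\ra0,
\end{equation}
and this splits for $j\leq g+1$.

For a bundle $T$ on $\PP^1$, let $T_+$ be the subbundle generated by the global sections and $T_-:=T/T_+$. We call $T$ {\it negative} if $T_+=0$.

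For a bundle $E''$ and a coherent sheaf $Q$ on $C$ put
$$
\cD(E'',Q):=\pi_*\sHom(\iota^*E'',Q(g+1)).
$$
This is the sheaf of maps $F''\ra\pi_*Q(g+1)$ which anticommute with $y$. Serre duality on $C$ gives
\begin{equation}\label{eqserre}
H^1(\cD(E'',Q)(-j))^*=\Hom(Q,\iota^*E''(j-2)).
\end{equation}

\begin{lemma}\label{lemseq}
The map $\partial(w):=w\varphi''-\varphi'w$ defines an exact sequence
\begin{equation}\label{eqseq}
0\ra\pi_*\sHom(E'',E')\ra\sHom(F'',F')\stackrel{\partial}{\ra}\cD(E'',E')\ra0.
\end{equation}
If $P\subset F'$ is a subsheaf and $S\subset E'$ the $\cO_C$-module it generates, then $\partial$ maps $\sHom(F'',P)$ onto $\cD(E'',S)$.

In particular, $\Ext^1(E'',E')\ra\Ext^1(F'',F')$ is surjective whenever $\Hom(E',\iota^*E''(-2))=0$.
\end{lemma}

\begin{proof}
The map $\partial(w)$ anticommutes with $y$, and it vanishes exactly when $w$ is $\cO_C$-linear. The assertions about images are local on $\PP^1$, so we may take $E''=\cO_C$, with basis $1,y$. An anticommuting map is then given by its value at $1$, which is arbitrary. The value of $\partial(w)$ is $w(y)-yw(1)$, and this runs through $P+yP=S$. The last assertion follows from \eqref{eqserre}.
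\end{proof}

For unstable bundles we need a refinement.

\begin{lemma}\label{lemkey}
Let $T'\ra F'$ be a surjection of bundles on $\PP^1$ and $P\subset T'$ a subsheaf. Let $S\subset E'$ be the $\cO_C$-module generated by the image of $P$, and let $\cK\subset\sHom(F'',T')$ be the inverse image of $\pi_*\sHom(E'',E')$. Then the cokernel of $\cK\ra\sHom(F'',T'/P)$ is $\cD(E'',E'/S)$. Hence
$$
H^1(\cK)\ra\Ext^1(F'',T'/P)
$$
is surjective if $\Hom(E'/S,\iota^*E''(-2))=0$.
\end{lemma}

\begin{proof}
The cokernel is $\sHom(F'',T')/(\cK+\sHom(F'',P))$. By Lemma \ref{lemseq} this equals $\cD(E'',E')/\cD(E'',S)$. On a curve, a map of sheaves is surjective on $H^1$ if $H^1$ of its cokernel vanishes. Now use \eqref{eqserre}.
\end{proof}

\begin{lemma}\label{lemslope}
Let $\alpha\geq0$ and let $(E',V')$, $(E'',V'')$ be $\alpha$-semistable of the same $\alpha$-slope. If $S\subset E'$ is an $\cO_C$-submodule containing $V'$, then $\Hom(E'/S,\iota^*E''(-j))=0$ for all $j\geq1$.
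\end{lemma}

\begin{proof}
Let $m$ be the common $\alpha$-slope and let $Q$ be the image of a non-zero map. Since $(Q,0)$ is a quotient of $(E',V')$, we have $\mu(Q)\geq m$. Since every subsheaf of $E''$ has slope $\leq m$, we have $\mu(Q)\leq m-2j$. This is a contradiction.
\end{proof}

Finally we recall some facts from \cite[section 3]{bgmn}. For coherent systems $A'=(E',V')$ and $A''=(E'',V'')$ of types $\gamma'$ and $\gamma''$,
\begin{equation}\label{eqext2}
\Ext^2(A'',A')=\operatorname{coker}\big(\Ext^1(E'',E')\ra\Hom(V'',H^1(E'))\big),
\end{equation}
and $\sum_{i=0}^2(-1)^i\dim\Ext^i(A'',A')$ is equal to
\begin{equation}\label{eqchi}
\chi(\gamma'',\gamma'):=n''d'-d''n'-n'n''(g-1)+k''(k'-d'+n'(g-1)).
\end{equation}

\section{Splitting loci}

Let $e=(e_1\geq\dots\geq e_{2n})$ be a sequence of integers with sum $d-n(g+1)$. Put $\cO(e):=\bigoplus\cO(e_i)$ and
$$
\nu(e):=h^1(\sEnd\cO(e))=\sum_{i<j}\max(0,e_i-e_j-1).
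$$
We say that $E$ has {\it splitting type} $e$ if $F\simeq\cO(e)$. Repeated entries are indicated by exponents. Recall that $\cO(e)$ specialises to $\cO(e')$ if and only if $e_1+\dots+e_i\leq e'_1+\dots+e'_i$ for all $i$. In this case we write $e\succeq e'$.

By \eqref{eqadj}, the splitting type of a semistable bundle satisfies
$$
\mu/2-g-1\leq e_i\leq\mu/2 .
$$
For a stable bundle which is not a power of $H$, both inequalities are strict. With the notation \eqref{eqs} this says
\begin{equation}\label{eqwindow}
-s'-1\leq e_i\leq s-1\qquad\mbox{for all }i.
\end{equation}

\begin{lemma}\label{lemsmooth}
The morphism $E\mapsto F$ between the stacks of vector bundles on $C$ and on $\PP^1$ is smooth at every $E$ with $\mu_{\max}(E)-\mu_{\min}(E)<4$. Near such an $E$, the bundles of splitting type $e$ form a smooth substack of codimension $\nu(e)$, and $E$ lies in its closure if and only if the splitting type of $E$ is $\preceq e$.
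\end{lemma}

\begin{proof}
Both stacks are smooth, and the differential is surjective by Lemma \ref{lemseq}. The other assertions hold on the stack of bundles on $\PP^1$ and are preserved by smooth pull-back.
\end{proof}

\begin{proposition}\label{propirr}
The stack of semistable bundles of splitting type $e$ is irreducible or empty.
\end{proposition}

\begin{proof}
Suppose it is non-empty. Fix $F=\cO(e)=F_1\oplus F_2$, where $F_1$ is the sum of the first $n$ summands. Let $Y$ be the variety of maps $\varphi:F\ra F(g+1)$ with $\varphi^2=f$, and $Y^{ss}$ the open subset defining semistable bundles. We have to show that $Y^{ss}$ is irreducible. Write
$$
\varphi=\begin{pmatrix}a&b\\U&D\end{pmatrix},\qquad U:F_1(-g-1)\ra F_2 .
$$
The partial sums of the summands define complete flags in $F_1$ and $F_2$. Let $\Omega$ be the open set of maps $U$ which are isomorphisms at the generic point and put the two flags in general position there. Let $Z\subset Y$ be the open subset where $U\in\Omega$.

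By Lemma \ref{lemsmooth}, $Y^{ss}$ is smooth, with tangent spaces $H^0(\cD(E,E))$. If $x$ is not a branch point, evaluation at $x$ maps $Y^{ss}$ to a semisimple conjugacy class of matrices. This map is smooth, because $H^1(\cD(E,E)(-1))=0$ by \eqref{eqserre}. Every invertible block $U_x$ occurs in the conjugacy class. Hence $Z\cap Y^{ss}$ is dense in $Y^{ss}$, and it suffices to prove that $Z$ is irreducible.

For $U\in\Omega$ the cokernel $Q$ of $U$ is a torsion sheaf of length
$$
t=t_1+\dots+t_n,\qquad t_i:=e_{2n+1-i}-e_i+g+1\geq0 .
$$
We claim that $U\mapsto Q$ is a smooth morphism from $\Omega$ to the smooth stack $\Coh_t(\PP^1)$ of sheaves of length $t$. Let $\mathfrak b_i\subset\sEnd F_i$ be the subsheaf preserving the flag; then $H^1(\mathfrak b_i)=0$. By the definition of $\Omega$, the map
$$
\mathfrak b_1\oplus\mathfrak b_2\ra\sHom(F_1(-g-1),F_2),\qquad(w_1,w_2)\mapsto w_2U-Uw_1,
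$$
has a torsion cokernel $\cC$. Since $H^1$ of its image vanishes, $\Hom(F_1(-g-1),F_2)$ maps onto $H^0(\cC)$. The sheaf $\mathcal{E}xt^1(Q,Q)$ is the cokernel of the same map on $\sEnd F_1\oplus\sEnd F_2$, so it is a quotient of $\cC$. Thus $\Hom(F_1(-g-1),F_2)\ra\Ext^1(Q,Q)$ is surjective, which is the claim.

The second row of the equation $\varphi^2=f$ reads
$$
Ua=-DU,\qquad Ub=f-D^2 .
$$
As $U$ is injective, this determines $a$ and $b$ and implies the first row. It is solvable exactly when $D$ induces a map $Q\ra Q(g+1)$ with square $f$, that is, an $\cO_C$-module structure on $Q$. Since $\Ext^1(F_2,F_1)=0$, every such structure is induced by some $D$, and the choices form an affine space under $\Hom(F_2,F_1)$. So $Z$ is an affine bundle over
$$
Z':=\Omega\times_{\Coh_t(\PP^1)}\Coh_t(C).
$$

By the claim, $Z'$ is smooth over the irreducible stack $\Coh_t(C)$. Let $\Omega'\subset\Omega$ be the set where $\det U$ has $t$ distinct zeros, none of them a branch point. The part of $Z'$ over $\Omega'$ is then dense in $Z'$. It is an \'etale cover of $\Omega'$ of degree $2^t$, given by choosing a point of $C$ above each zero. Now $\Omega$ contains all antidiagonal matrices with non-zero entries, and these entries have degrees $t_1,\dots,t_n$. Over the antidiagonal matrices in $\Omega'$, the cover is a $(\CC^*)^n$-bundle over an open subset of $\prod_iS^{t_i}C$, so it is connected. Hence the whole cover is connected, and therefore irreducible.
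\end{proof}

For the existence of stable bundles we need three lemmas.

\begin{lemma}\label{leminj}
Suppose that the Harder--Narasimhan slopes of $E_0$ lie in $[1,2]$, and let $E$ be a general deformation of $E_0$ with the same splitting type. If $E$ is not stable, there is an exact sequence of non-zero bundles
$$
0\ra E'\ra E\ra E''\ra0
$$
such that $E''$ is semistable of slope $\mu''=\mu_{\min}(E)\geq 1$, the Harder--Narasimhan slopes of $E'$ lie in $[\mu'',2]$, and
\begin{equation}\label{eqinj}
n'n''(g-1+\mu'-\mu'')\leq\dim\Ext^1(F',F'').
\end{equation}
\end{lemma}

\begin{proof}
The Harder--Narasimhan slopes of $E$ also lie in $[1,2]$. Take for $E''$ the last Harder--Narasimhan quotient or, if $E$ is semistable, a proper quotient of the same slope. The relative Quot scheme of such quotients dominates the splitting locus near $E_0$, which is smooth. By generic smoothness we can choose the sequence so that it extends to every first order deformation of $E$ inside the splitting locus. By \eqref{eqseq} these deformations form the image of $H^0(\cD(E,E))$ in $H^1(\sEnd E)$. So the composite
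$$
H^0(\cD(E,E))\ra H^0(\cD(E',E''))\ra\Ext^1(E',E'')
$$
is zero. The kernel of $\cD(E,E)\ra\cD(E',E'')$ is an extension of $\cD(E'',E'')$ by $\cD(E,E')$, and both have vanishing $H^1$ by \eqref{eqserre}. Hence the first map is surjective and the second is zero. By \eqref{eqseq} again, $\Ext^1(E',E'')$ injects into $\Ext^1(F',F'')$. Now apply Riemann--Roch.
\end{proof}

\begin{lemma}\label{lemconv}
Let $w\geq1$ and let $F',F''$ be bundles on $\PP^1$ whose summands have degrees in $[-w,0]$. Then
$$
\dim\Ext^1(F',F'')\leq(w-1)\Big(\rk F'+\frac{\deg F'}{w}\Big)\Big(-\frac{\deg F''}{w}\Big).
$$
If the two sides are equal and positive, all summands have degree $0$ or $-w$.
\end{lemma}

\begin{proof}
For $F'=\cO(-a)$ and $F''=\cO(b-w)$ with $0\leq a,b\leq w$, the assertion is
$$
\max(0,w-1-a-b)\leq(w-1)(1-a/w)(1-b/w).
$$
The right hand side is non-negative and at least $w-1-a-b+(a+b)/w$. So the inequality holds, and for $w\geq2$ it is strict unless $a=w$ or $b=w$ or $a=b=0$. Now sum over all pairs of summands. If the total is positive, then $a<w$ for some summand of $F'$ and $b<w$ for some summand of $F''$. This gives the last assertion.
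\end{proof}

\begin{lemma}\label{lemseed}
For $1\leq l\leq g$ there is a semistable bundle $W_l$ of rank $l$ and slope $2$ with splitting type $(0^l,\,l-g,\,(-g)^{l-1})$.
\end{lemma}

\begin{proof}
Let $L\not\simeq H$ be an effective line bundle of degree 2. By \eqref{eqline}, $\pi_*L=\cO\oplus\cO(1-g)$ and $\pi_*H=\cO(1)\oplus\cO(-g)$. There is an exact sequence
$$
0\ra\cO(1-g)\ra\cO^{l-1}\oplus\cO(l-g)\ra\cO(1)^{l-1}\ra0.
$$
Indeed, take on $\cO^{l-1}$ a diagonal matrix of linear forms with distinct zeros, and on $\cO(l-g)$ forms which do not vanish at these zeros. Add $\cO$ to the first two terms and $\cO(-g)^{l-1}$ to the last two. By Lemma \ref{lemseq} the result is the direct image of an extension $0\ra L\ra W_l\ra H^{\oplus(l-1)}\ra0$.
\end{proof}

We can now show that, with one exception, \eqref{eqwindow} is the only restriction.

\begin{theorem}\label{thmsplit}
Suppose $n\geq2$, and let $\Sigma_e$ be the locus of bundles of splitting type $e$ in the moduli space of stable bundles of rank $n$ and degree $d$.

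{\em (a)} $\Sigma_e\neq\emptyset$ if and only if \eqref{eqwindow} holds and $e\neq((s-1)^n,(s-1-g)^n)$.

{\em (b)} If $\Sigma_e\neq\emptyset$, it is smooth and irreducible of codimension $\nu(e)$, and its closure is the union of the $\Sigma_{e'}$ with $e'\preceq e$.
\end{theorem}

\begin{proof}
(b) follows from Lemma \ref{lemsmooth} and Proposition \ref{propirr}.

(a): The excluded type occurs only for $\mu=2s-1$. Tensoring by $H$ adds 1 to each $e_i$, and $E\mapsto E^*(1)$ replaces the $e_i$ by $-g-e_i$ and $\mu$ by $2-\mu$. So we may assume $1\leq\mu\leq2$.

Let $\mu=1$ and consider the excluded type $(0^n,(-g)^n)$. The stack of semistable bundles of this type is irreducible of dimension $n^2(g-1)-\nu(e)=0$. The bundles $\cO(p_1)\oplus\dots\oplus\cO(p_n)$ with distinct $p_i$ depend on $n$ parameters and have $n$-dimensional automorphism groups, so they are dense in it. The image of $S^nC$ in the moduli space of semistable bundles is closed. Hence, in any rank,
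\begin{itemize}
\item[($*$)] all stable factors of a semistable bundle of splitting type $(0^n,(-g)^n)$ have the form $\cO(p)$.
\end{itemize}
This proves that the conditions are necessary. By Lemma \ref{lemsmooth} it remains to realise the most special of the allowed types. In each case we choose a bundle $E_0$ of this type and derive a contradiction from the sequence of Lemma \ref{leminj}.

Suppose first $1<\mu<2$. Then \eqref{eqwindow} reads $-g\leq e_i\leq0$, and the most special type is the one with at most one entry different from $0$ and $-g$. Write $d-n=gj+l$ with $1\leq l\leq g$, and take
$$
E_0:=\cO(p)^{\oplus(2n-d)}\oplus W_g^{\oplus j}\oplus W_l .
$$
The summands of $F'$ and $F''$ have degrees $\geq-g$, because $E'$ and $E''$ have no non-zero maps to $\cO$. They have degrees $\leq0$, because $F'\subset F$ and $E''$ is semistable of slope $<2$. By Lemma \ref{lemconv},
$$
\dim\Ext^1(F',F'')\leq n'n''\,\frac{g-1}{g^2}\,(g+\mu'-1)(g-\mu''+1).
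$$
Together with \eqref{eqinj} this gives
\begin{equation}\label{eqcontra}
\frac{\mu'-\mu''}{g}+\frac{g-1}{g^2}(\mu'-1)(\mu''-1)\leq0 .
\end{equation}
Since $\mu'\geq\mu''\geq1$, it follows that $\mu'=\mu''=1$, a contradiction.

Suppose next $\mu=1$. The most special allowed type is $(0^{n-1},-1,1-g,(-g)^{n-1})$. Take $E_0:=\cO(p)^{\oplus(n-1)}\oplus L$, where $L=H^{-1}(D)$ and $D$ is an effective divisor of degree 3 containing no fibre. The same argument applies, and now \eqref{eqcontra} is an equality. So equality holds in Lemma \ref{lemconv}, and $E'$, $E''$ are both as in ($*$). Thus all stable factors of $E$ have the form $\cO(p)$. This is a closed condition on semistable bundles, and it fails for $E_0$ because $h^0(L)=0$. Again we have a contradiction.

Suppose finally $\mu=2$. Then \eqref{eqwindow} reads $1-g\leq e_i\leq0$, and the most special type is $(0^n,(1-g)^n)$. Take $E_0:=W_1^{\oplus n}$. To have $H$ as a stable factor is a closed condition, so $H$ is not a stable factor of $E$. Hence all stable factors of $E'$ and $E''$ satisfy \eqref{eqwindow}, and so do $E'$ and $E''$. Lemma \ref{lemconv} with $w=g-1$ gives $\dim\Ext^1(F',F'')\leq(g-2)n'n''$, which contradicts \eqref{eqinj}.
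\end{proof}

\section{Determination of the Brill--Noether loci}

If $k\leq0$ or $h\leq0$, then $B(n,d,k)$ is the whole moduli space. If $n\geq 2$ and $k,h\geq1$, it is empty unless $0<\mu<2g-2$. The remaining cases are covered by the following theorem.

\begin{theorem}\label{thmbn}
Suppose $n\geq2$, $k\geq1$, $h\geq1$ and $0<\mu<2g-2$. Then $B(n,d,k)\neq\emptyset$ if and only if
\begin{equation}\label{eqbn}
\lceil k/s\rceil+\lceil h/s'\rceil\leq2n\qquad\mbox{and}\qquad(d,k)\neq((2s-1)n,sn).
\end{equation}
Suppose that this holds.

{\em (a)} If $k+h\leq2n$, then $B(n,d,k)$ is irreducible of dimension $\beta$.

{\em (b)} If $k+h>2n$, then the irreducible components of $B(n,d,k)$ are in bijection with the integers $\rho$ such that
\begin{equation}\label{eqrho}
\max(k/s,\;2n-h)\leq\rho\leq\min(k,\;2n-h/s').
\end{equation}
The component belonging to $\rho$ has dimension $\beta+(k-\rho)(h+\rho-2n)$.
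\end{theorem}

\begin{proof}
By Lemma \ref{lemsmooth} and Theorem \ref{thmsplit}, the components are the closures of the non-empty $\Sigma_e$ for which $e$ is maximal among the types with $h^0(\cO(e))\geq k$. These maximal types are found as in \cite{cj,lar}; we recall the argument.

If $h^0(\cO(e))>k$, then $e_1\geq0$ and $e_{2n}\leq-2$. Replacing these entries by $e_1-1$ and $e_{2n}+1$ gives a more general type with one section fewer. So a maximal type has $h^0=k$ and $h^1=h$. Moreover two of its entries which are both $\geq-1$, or both $\leq-1$, differ by at most 1. Otherwise they could be brought closer together without changing $h^0$.

If $k+h\leq2n$, this leaves only $(0^k,(-1)^{2n-k-h},(-2)^h)$. This type satisfies \eqref{eqwindow} and has $\nu=kh$.

If $k+h>2n$, it leaves the types $e(\rho)$ with $\rho$ entries $\geq0$ and $2n-\rho$ entries $\leq-2$, the entries within each group differing by at most 1. Here $0<\rho<2n$ and $2n-h\leq\rho\leq k$. For $F=\cO(e(\rho))$ we have $h^0(F(-1))=k-\rho$ and $h^1(F(1))=h+\rho-2n$. By semicontinuity, no two of these types are comparable. Condition \eqref{eqwindow} says that $k\leq s\rho$ and $h\leq s'(2n-\rho)$, which gives \eqref{eqrho}. An integer satisfying \eqref{eqrho} exists if and only if the inequality in \eqref{eqbn} holds. By Riemann--Roch,
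$$
\nu(e(\rho))=-\chi(F_+,F_-)=kh-(k-\rho)(h+\rho-2n).
$$

Finally, the type excluded in Theorem \ref{thmsplit} appears in these lists exactly when $d=(2s-1)n$ and $k=sn$. In that case $h=s'n$, and it is the only listed type which satisfies \eqref{eqwindow}.
\end{proof}

\begin{remark}{\em
If $\mu$ is not an even integer, then $s+s'=g$. Omitting the rounding in \eqref{eqbn} then gives the bound $k\leq sn+\frac sg(d-(2s-1)n)$ of \cite{bmno}. The rounding matters: for $g=5$ the type $(4,15,9)$ satisfies this bound, but $B(4,15,9)$ is empty. As an example of (b), for $g=9$ the locus $B(2,16,3)$ has three components, of dimensions $\beta$, $\beta+1$ and $\beta$.}
\end{remark}

\section{Stratification of the moduli spaces}

For large $\alpha$ the bundle underlying an $\alpha$-stable system may be very unstable, and Lemma \ref{lemsmooth} does not apply. We use instead a coarser invariant than the splitting type. For a coherent system $(E,V)$ with $k\geq1$, let $P\subset F$ be the subbundle generically generated by $V$. Let $\rho$ and $\delta$ be its rank and degree. In families $\rho$ is lower semicontinuous, and $\delta$ is upper semicontinuous where $\rho$ is constant. So $G(\alpha;n,d,k)$ is a disjoint union of locally closed subvarieties $G_{\rho,\delta}$.

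\begin{theorem}\label{thmstrata}
For every $\alpha>0$, each non-empty $G_{\rho,\delta}$ is irreducible of dimension
$$
\beta+(k-\rho)(\rho-d+n(g-1))+(k-2n)\delta .
$$
In particular, every irreducible component of $G(\alpha;n,d,k)$ is the closure of one of the $G_{\rho,\delta}$.
\end{theorem}

\begin{proof}
Let $\cP$ be the stack of pairs $(E,P)$, where $E$ has rank $n$ and degree $d$, and $P\subset F$ is a subbundle of rank $\rho$ and degree $\delta$. Deformations of $(E,P)$ are governed by the complex
$$
\cC^\bullet:\qquad\pi_*\sEnd E\ra\sHom(P,F/P)
$$
in degrees 0 and 1. Let $\cP'$ be the open substack where $\mathbb H^2(\cC^\bullet(-1))=0$ and $H^1(P)=0$. On $\cP'$ we also have $\mathbb H^2(\cC^\bullet)=0$, so $\cP'$ is smooth of dimension $n^2(g-1)+\chi(P,F/P)$.

By Lemma \ref{lemkey} the cokernel of $\cC^\bullet$ is a quotient of $\cD(E,E/S)$, where $S$ is the $\cO_C$-module generated by $P$. It follows from \eqref{eqserre} and Lemma \ref{lemslope} that the pair associated with a point of $G_{\rho,\delta}$ belongs to $\cP'$.

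We claim that $\cP'$ is irreducible. Choose $x\in\PP^1$ with two inverse images $p,p'$, so that $F_x=E_p\oplus E_{p'}$. Restriction to $x$ defines a morphism
$$
\cP'\ra[Gr(\rho,2n)/(\GL_n\times\GL_n)].
$$
Its differential $\mathbb H^1(\cC^\bullet)\ra H^1(\cC^\bullet|_x)$ is surjective, so it is smooth. Hence the pairs for which both projections of $P_x$ have maximal rank are dense in $\cP'$.

If $\rho\leq n$, then $\pi^*P\ra E$ is injective for these pairs. They therefore form an open substack of the stack of extensions $0\ra\pi^*P\ra E\ra Q\ra0$, where $Q$ is a coherent sheaf. This is a vector bundle stack over the product of the irreducible stacks of all $P$ and all $Q$ of the given ranks and degrees, so it is irreducible. If $\rho>n$, apply the same argument to the pair $(E^*(g+1),(F/P)^*)$, using \eqref{eqadj}. This proves the claim.

Over $\cP'$ form the bundle of Grassmannians $Gr(k,H^0(P))$. Consider the open substack where $V$ generically generates $P$ and $(E,V)$ is $\alpha$-stable. It maps bijectively to $G_{\rho,\delta}$ and has automorphism groups $\CC^*$. So $G_{\rho,\delta}$ is irreducible of dimension
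$$
n^2(g-1)+1+\chi(P,F/P)+k(\delta+\rho-k).
$$
Now substitute $\chi(P,F/P)=\rho(d-n(g-1)-\rho)-2n\delta$.
\end{proof}

\section{Hodge polynomials}

For a complex variety $X$ let
$$
\epsilon(X)(u,v):=\sum_{i,a,b}(-1)^ih^{a,b}(H^i_c(X))\,u^av^b
$$
be its Hodge polynomial. Thus $\epsilon(C)=1-gu-gv+uv$; the convention of \cite{ln3} is obtained by changing the signs of $u$ and $v$. We shall compute $\epsilon(G(\alpha;n,d,k))$ by counting points. So suppose for the present that $C$ is a curve $y^2=f$ over $\FF_q$, with $q$ odd.

Let $\cH$ be the $\QQ$-vector space whose basis consists of the isomorphism classes $[T]$ of vector bundles on $\PP^1$. Define $[T'][T'']$ to be the average of the classes of the middle terms of all extensions in $\Ext^1(T'',T')$. This is a normalisation of the Hall algebra of \cite{kap,bk}. It is associative, with unit the class of the zero bundle.

Write $x_a:=[\cO(a)]$. Then $[\cO(e)]=x_{e_1}x_{e_2}\cdots$ for $e_1\geq e_2\geq\cdots$. For $a<b$, the Hall numbers given in \cite{bk} amount to
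\begin{equation}\label{eqrule}
x_ax_b=q^{a-b+1}\Big(x_bx_a+\sum_{1\leq j\leq(b-a)/2}\kappa_j\,q^{2j-2}\,x_{b-j}x_{a+j}\Big),
\end{equation}
where $\kappa_j=q-1$ if $2j=b-a$ and $\kappa_j=q^2-1$ otherwise. This rule computes all products. We define linear maps $\tau:\cH\ra\cH$ and $\int:\cH\ra\QQ$ by
$$
\tau[T]:=q^{h^1(T)}[T],\qquad\textstyle\int[T]:=1,
$$
and we write $\langle w,T\rangle$ for the coefficient of $[T]$ in $w$.

Let $c_j$ be the number of effective divisors of degree $j$ on $C$ which contain no fibre of $\pi$. If $Z_C$ is the zeta function of $C$, then
\begin{equation}\label{eqc}
\sum_jc_jt^j=(1-t^2)(1-qt^2)Z_C(t).
\end{equation}
Consider the formal sum
$$
\Phi_{n,d}:=\sum_E\frac{[\pi_*E]}{|\Aut E|}
$$
over all bundles of rank $n$ and degree $d$. Each of its coefficients is a finite sum. We have $\Phi_{0,0}=1$ and $\Phi_{0,d}=0$ for $d\neq0$, and the next proposition determines all $\Phi_{n,d}$ inductively.

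\begin{proposition}\label{propphi}
Let $F=\cO(a)\oplus\bar F$ have rank $2n$ and degree $d-n(g+1)$. Suppose that $a$ is the largest degree of a summand of $F$ and that it occurs $p$ times. Then
$$
\langle\Phi_{n,d},F\rangle=\frac1{q^p-1}\sum_{j=0}^{g+1}c_j\,q^{(n-1)(g-1)+d-n(2a+j)}
\big\langle x_{a+j-g-1}\Phi_{n-1,d-2a-j},\bar F\big\rangle .
$$
\end{proposition}

\begin{proof}
We count bundles $E$ together with a line subbundle $\cO(a)\subset\pi_*E$ whose quotient is isomorphic to $\bar F$. Each object is weighted by the inverse of the order of its automorphism group. Such an $E$ has $\pi_*E\simeq F$, so the total is $\frac{q^p-1}{q-1}\langle\Phi_{n,d},F\rangle$.

On the other hand, $\cO(a)$ generically generates a line subbundle $L=H^a(D)$ of $E$ as in \eqref{eqline}. Put $j=\deg D$, $b=a+j-g-1$ and $E''=E/L$. Then $\pi_*E/\cO(a)$ is an extension of $F''$ by $\cO(b)$. In particular $b\leq a$, that is, $j\leq g+1$. The pairs $(L,\cO(a))$ have total weight $c_j/(q-1)$. For given $L$ and $E''$, the extensions $E$ have total weight $q^{-\chi(E'',L)}$, which is the power of $q$ in the statement. By Lemma \ref{lemkey} with $T'=\pi_*L$ and $P=\cO(a)$, the map
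$$
\Ext^1(E'',L)\ra\Ext^1(F'',\cO(b))
$$
is surjective, since $L/S$ is a torsion sheaf. So the average of the classes $[\pi_*E/\cO(a)]$ is $x_b[F'']$. Comparing the two counts gives the formula.
\end{proof}

The following is the usual way of solving a Harder--Narasimhan recursion (compare \cite{rei}).

\begin{lemma}\label{leminv}
Let $X,X^+,X^-$ be series without constant term in a ring graded by types, and let $\theta$ be an additive real function on types. Suppose that $1+X=(1+X^+)(1+X^-)$, where $X^+$ involves only types with $\theta>0$ and $X^-$ only types with $\theta\leq0$. Then, for $\theta(\gamma)\leq0$,
$$
X^-_\gamma=\sum(-1)^{r-1}X_{\gamma_1}\cdots X_{\gamma_r},
$$
the sum being over all $\gamma=\gamma_1+\dots+\gamma_r$ with $\theta(\gamma_1+\dots+\gamma_i)>0$ for $i<r$.
\end{lemma}

\begin{proof}
Put $1+Y=(1+X^+)^{-1}$. Then $Y$ involves only types with $\theta>0$, and $X^--Y=(1+Y)X$. So $-Y$ and $X^-$ are the parts of $(1+Y)X$ with $\theta>0$ and $\theta\leq0$. Substitute repeatedly for $Y$.
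\end{proof}

Now fix real numbers $\alpha>0$ and $m$, and put
$$
\theta(n,d,k):=d+\alpha k-mn .
$$
Let $\Psi_{n,d}\in\cH$ be defined like $\Phi_{n,d}$, but summing only over the finitely many $E$ with $\mu_{\max}(E)\leq m$. Thus $\Psi_{0,0}=1$, and $\Psi_{n,d}=0$ for $d>mn$. For a sequence of types we write
$$
\chi(\gamma_\bullet):=\sum_{i<j}\chi(\gamma_j,\gamma_i).
$$

\begin{proposition}\label{proppsi}
For $n\geq1$ and $d\leq mn$,
$$
\Psi_{n,d}=\sum(-1)^{r-1}q^{-\chi(\gamma_\bullet)}\,\Phi_{n_1,d_1}\cdots\Phi_{n_r,d_r}.
$$
The sum is over all decompositions of $(n,d,0)$ into types $\gamma_i=(n_i,d_i,0)$ with $n_i\geq1$ and $\theta(\gamma_1+\dots+\gamma_i)>0$ for $i<r$.
\end{proposition}

\begin{proof}
Every bundle is uniquely an extension of a bundle $E''$ with $\mu_{\max}\leq m$ by a bundle $E'$ with $\mu_{\min}>m$. By Lemma \ref{lemseq}, the extensions with given $E'$ and $E''$ contribute
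$$
q^{-\chi(E'',E')}\frac{[F'][F'']}{|\Aut E'|\,|\Aut E''|}
$$
to $\Phi_{n,d}$. Apply Lemma \ref{leminv} to the product twisted by $q^{-\chi}$. In all the sums which occur, each coefficient involves only finitely many terms, because the subbundles of a given $F$ with degree bounded below form a bounded family.
\end{proof}

We now bring in the sections. It is convenient to allow {\it generalised systems} $A=(E,V,\sigma)$, where $\sigma:V\ra H^0(E)$ is any linear map and $E$ may be zero. Accordingly we allow the types $(0,0,k)$. A subsystem consists of a subbundle $E'$ and a subspace $V'\subset\sigma^{-1}(H^0(E'))$. Functions on generalised systems have the Hall product
$$
(w'*w'')(A):=\sum_{A'\subset A}w'(A')\,w''(A/A').
$$

Since $\Ext^2$ need not vanish, the weighted count $\sum_Aw(A)/|\Aut A|$ is not multiplicative for this product. The main step of this section is to replace it by an operator which is. Let $\cH_-\subset\cH$ be the span of the negative bundles. For a finitely supported function $w$ on systems of type $(n,d,k)$, we define an operator $R(w)$ on $\cH_-$, written on the right, by
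\begin{equation}\label{eqR1}
[N]R(w):=q^{\chi(F,N)-k\chi(N)}\sum_{(A,T,\tilde\sigma)}\frac{w(A)}{|\Aut(A,T,\tilde\sigma)|}\,[T_-].
\end{equation}
Here $0\ra N\ra T\ra F\ra0$ is an extension on $\PP^1$, the map $\tilde\sigma:V\ra H^0(T)$ is a lift of $\sigma$, and isomorphisms are required to be the identity on $N$. The factor in front depends only on $N$ and the type. Since $H^0(N)=0$, a lift is unique if it exists. So we also have
\begin{equation}\label{eqR2}
[N]R(w)=\sum_A\frac{w(A)}{|\Aut A|}\cdot\frac{q^{k\,h^1(N)}}{|\Ext^1(F,N)|}\sum_\xi[(T_\xi)_-],
\end{equation}
where $\xi$ runs through the classes in $\Ext^1(F,N)$ for which $\sigma$ lifts. For $N=0$, applying $\int$ gives back the weighted count.

\begin{proposition}\label{propmult}
Let $w'$ and $w''$ be functions on systems of types $\gamma'$ and $\gamma''$. Suppose that $\Hom(E'/S',\iota^*E''(-2))=0$ for all $A'$ and $A''$ in their supports, where $S'$ is the image of $V'\otimes\cO_C$ in $E'$. Then
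$$
R(w'*w'')=q^{-\chi(\gamma'',\gamma')}R(w')R(w'').
$$
\end{proposition}

\begin{proof}
By \eqref{eqR1}, $[N]R(w'*w'')$ is a weighted sum over the objects $(A'\subset A,T,\tilde\sigma)$. Such an object determines $A''=A/A'$ and a triple $(A',T',\tilde\sigma')$, where $T'\subset T$ is the inverse image of $F'$. Fix these, and put $N':=T'_-$. Let $\cK$ be as in Lemma \ref{lemkey}. The remaining data are the following.
\begin{itemize}
\item An extension $E$ of $E''$ by $E'$, together with a compatible extension $T$ of $F''$ by $T'$. These pairs are classified by $H^1(\cK)$ and have automorphism group $H^0(\cK)$. Their total weight is $q^{-\chi(\cK)}$.
\item An extension $V$ of $V''$ by $V'$, of weight $q^{-k'k''}$.
\item A map $\tilde\sigma$ which extends $\tilde\sigma'$ and lifts $\sigma''$. There are either $q^{k''h^0(T')}$ such maps or none.
\end{itemize}

Let $\xi\in\Ext^1(F'',N')$ be the class of $T/T'_+$. Since $H^1(T'_+)=0$, the map $\sigma''$ lifts to $T$ if and only if it lifts to $T_\xi$. Moreover $T_-=(T_\xi)_-$. Now $T'_+$ contains the sections $\tilde\sigma'(V')$. So the hypothesis and Lemma \ref{lemkey}, with $P=T'_+$, show that
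$$
H^1(\cK)\ra\Ext^1(F'',N')
$$
is surjective. Thus every $\xi$ occurs equally often.

It remains to compare the powers of $q$. We have
$$
\chi(\cK)=\chi(E'',E')+\chi(F'',N),\qquad h^0(T')=\chi(N)+\chi(E')+h^1(N').
$$
From the factor in \eqref{eqR1} remove the part $q^{\chi(F',N)-k'\chi(N)}$, which belongs to $R(w')$. What is left of it, multiplied by the three weights above, is $q$ raised to the power
$$
\chi(F'',N)-k''\chi(N)-\chi(\cK)-k'k''+k''h^0(T')=-\chi(\gamma'',\gamma')+k''h^1(N').
$$
By \eqref{eqR2}, summing over $A''$ gives $q^{-\chi(\gamma'',\gamma')}[N']R(w'')$. Summing over $(A',T',\tilde\sigma')$ completes the proof.
\end{proof}

For a sequence of types $\gamma_i=(n_i,d_i,k_i)$, $1\leq i\leq r$, define elements of $\cH$ by
$$
w_0:=1,\qquad w_i:=\tau^{k_i}(w_{i-1}\Psi_{n_i,d_i}),
$$
and put
\begin{equation}\label{eqW}
W(\gamma_1,\dots,\gamma_r):=q^{-\chi(\gamma_\bullet)}\prod_{i=1}^r\frac{q^{k_i(d_i-n_i(g-1))}}{\prod_{j=0}^{k_i-1}(q^{k_i}-q^j)}\cdot\int w_r .
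\end{equation}
By \eqref{eqrule} and Propositions \ref{propphi} and \ref{proppsi}, this is an explicitly computable polynomial in $c_0,\dots,c_{g+1}$, whose coefficients are rational functions of $q$. We regard it as a rational function of $u$ and $v$ by putting
\begin{equation}\label{eqsubst}
q=uv,\qquad Z_C(t)=\frac{(1-ut)^g(1-vt)^g}{(1-t)(1-uvt)}
\end{equation}
and using \eqref{eqc}.

Call a sequence $\gamma_1,\dots,\gamma_r$ of non-zero types {\it admissible} if $d_i\leq mn_i$ and $\theta(\gamma_1+\dots+\gamma_i)\geq0$ for all $i$, and $\theta(\gamma_1+\dots+\gamma_r)=0$. There are only finitely many admissible sequences with a given sum. Let $z^\gamma$ be commuting formal variables with $z^\gamma z^{\gamma'}=z^{\gamma+\gamma'}$.

\begin{theorem}\label{thmhodge}
Let $C$ be a complex hyperelliptic curve. For every $\alpha>0$ and every $m$,
$$
\exp\Big(\sum_\gamma\sum_{j\geq1}\frac{\epsilon(G(\alpha;\gamma))(u^j,v^j)}{j\,(1-(uv)^j)}\,z^{j\gamma}\Big)
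=1+\sum(-1)^r\,W(\gamma_1,\dots,\gamma_r)\,z^{\gamma_1+\dots+\gamma_r}.
$$
On the left, $\gamma$ runs through the types of $\alpha$-slope $m$ with $n\geq1$ and $k\geq0$. On the right, the sum is over all admissible sequences. In particular, if $\gamma$ is not a sum of two types of $\alpha$-slope $m$, then
$$
\epsilon(G(\alpha;\gamma))=(uv-1)\sum_{\substack{\gamma_1+\dots+\gamma_r=\gamma\\ \mathrm{admissible}}}(-1)^{r-1}W(\gamma_1,\dots,\gamma_r).
$$
The same formulae hold over $\FF_q$, with $q$ in place of $uv$ and $|G(\alpha;\gamma)(\FF_{q^j})|$ in place of $\epsilon(G(\alpha;\gamma))(u^j,v^j)$.
\end{theorem}

\begin{proof}
We work first over $\FF_q$. Let $\cA$ be the class of generalised systems with $\mu_{\max}(E)\leq m$. It is closed under subsystems and extensions, and it contains finitely many systems of each type. Let $\cA^+\subset\cA$ consist of the systems all of whose non-zero quotients have $\theta>0$. Let $\cA^-\subset\cA$ consist of the systems all of whose subsystems have $\theta\leq0$. Since $\alpha>0$, the map $\sigma$ is injective for systems in $\cA^-$. So those with $\theta=0$ are exactly the $\alpha$-semistable coherent systems of $\alpha$-slope $m$.

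Each $A\in\cA$ has a unique subsystem $A'\in\cA^+$ with $A/A'\in\cA^-$, namely the smallest subsystem on which $\theta$ takes its maximum. In terms of characteristic functions,
$$
1_{\cA}=1_{\cA^+}*1_{\cA^-}.
$$
If $A'\in\cA^+$, every non-zero locally free quotient of $E'/S'$ has slope $>m$. So Proposition \ref{propmult} applies to this product. Twist the composition of operators by $q^{-\chi(\gamma'',\gamma')}$, and write $R(1_\cA)=1+X$ and $R(1_{\cA^\pm})=1+X^\pm$. Then we are in the situation of Lemma \ref{leminv}.

Let $X^0$ be the part of $X^-$ with $\theta=0$. By the lemma, $-X^0$ is the sum of the terms $(-1)^rX_{\gamma_1}\cdots X_{\gamma_r}$ over the admissible sequences whose proper partial sums have $\theta>0$. Every admissible sequence is uniquely a concatenation of such sequences. Hence, in terms of untwisted composition,
\begin{equation}\label{eqinverse}
(1+X^0)^{-1}=1+\sum_{\mathrm{admissible}}(-1)^rq^{-\chi(\gamma_\bullet)}X_{\gamma_1}\cdots X_{\gamma_r}.
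\end{equation}
We let both sides act on the class of the zero bundle and then apply $\int$.

For the right hand side, note that membership of $\cA$ imposes no condition on $\sigma$. So in \eqref{eqR1} the map $\tilde\sigma:V\ra H^0(T)$ is arbitrary. As $h^0(T)=\chi(N)+\chi(E)+h^1(T)$, we obtain
$$
[N]X_{(n,d,k)}=\frac{q^{k(d-n(g-1))}}{|\GL_k(\FF_q)|}\,\big(\tau^k([N]\Psi_{n,d})\big)_-,
$$
where $[T]\mapsto[T_-]$ is extended linearly. This projection commutes with $\tau$ and does not change $\int$. Moreover $([T'][T''])_-=([T'_-][T''])_-$, since $\Ext^1(T'',T')\ra\Ext^1(T'',T'_-)$ is surjective. So the projections can be omitted, and the terms on the right of \eqref{eqinverse} give $(-1)^rW(\gamma_1,\dots,\gamma_r)$.

For the left hand side we follow an argument of Mozgovoy and Reineke \cite{mr1}. The $\alpha$-semistable systems of $\alpha$-slope $m$, together with 0, form an abelian category $\cA^0$ of finite length. By Lemma \ref{lemslope} and Proposition \ref{propmult}, $R$ is multiplicative on its Hall algebra, for the twisted composition. So $(1+X^0)^{-1}=R(M)$, where $M$ is the inverse of $1_{\cA^0}$.

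The value $M(A)$ is the M\"obius function of the lattice of subobjects of $A$. It vanishes unless $A$ is semisimple. If $A=\bigoplus A_i^{\oplus a_i}$, with distinct simple objects $A_i$ whose endomorphism fields have order $q_i$, then $M(A)=\prod_i(-1)^{a_i}q_i^{a_i(a_i-1)/2}$. Let $\gamma(A)$ denote the type of $A$. Using Euler's identity, we get
\begin{align*}
\sum_A\frac{M(A)}{|\Aut A|}z^{\gamma(A)}
&=\prod_i\sum_{a\geq0}\frac{z^{a\gamma(A_i)}}{(1-q_i)\cdots(1-q_i^a)}\\
&=\exp\Big(\sum_i\sum_{j\geq1}\frac{z^{j\gamma(A_i)}}{j(1-q_i^j)}\Big),
\end{align*}
where $A_i$ now runs through all simple objects. The simple objects of type $l\gamma$ with endomorphism field $\FF_{q^l}$ correspond to the closed points of degree $l$ of $G(\alpha;\gamma)$. So the exponent equals
$$
\sum_\gamma\sum_{j\geq1}\frac{|G(\alpha;\gamma)(\FF_{q^j})|}{j(1-q^j)}\,z^{j\gamma}.
$$
This proves the theorem over $\FF_q$.

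Now let $C$ be a complex curve and fix $\gamma$. Spread out $C$ and $G(\alpha;\gamma)$ over a finitely generated subring of $\CC$ containing $\frac12$, in such a way that the fibres over finite fields are the corresponding curves and moduli spaces. By induction on the rank, the formula expresses $|G(\alpha;\gamma)(\FF_q)|$ as a fixed polynomial in the numbers $|C(\FF_{q^j})|$ with coefficients in $\QQ(q)$. Equivalently, it is such a polynomial in the numbers $|S^jC(\FF_q)|$.

After clearing denominators, we obtain two elements of the Grothendieck ring of complex varieties whose spreadings out have the same number of points over all finite fields. By Katz's theorem \cite[Theorem 6.1.2]{hr}, two such elements have the same Hodge polynomial. By Macdonald's formula, $\sum_j\epsilon(S^jC)t^j$ is the function in \eqref{eqsubst}, and $|C(\FF_{q^j})|$ corresponds to $\epsilon(C)(u^j,v^j)$. This gives the formula for the Hodge polynomials.
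\end{proof}

The Hodge polynomial of a non-empty variety has degree twice the dimension, and its leading coefficient counts the components of that dimension. So we obtain

\begin{cor}\label{cordim}
The formula of Theorem \ref{thmhodge} decides whether $G(\alpha;n,d,k)$ is non-empty, and gives its dimension and the number of its components of maximal dimension. These, and the Hodge polynomial itself, are the same for all hyperelliptic curves of genus $g$.
\end{cor}

\section{Flips for $k>(g-1)n$}

In this range the groups $\Ext^2$ vanish, and the conditions for non-emptiness can be made explicit. For a type $(n,d,k)$ write $\lambda:=k/n$ and $\eta:=h/n=\lambda-\mu+g-1$. By \eqref{eqchi},
\begin{equation}\label{eqchi2}
\frac{\chi(\gamma',\gamma'')}{n'n''}=(\lambda'-1)\eta''+\eta'-(g-1)-(\lambda'-\lambda'').
\end{equation}
Let $A_K:=(K,H^0(K))$, of type $\gamma_K=(1,2g-2,g)$. Then
$$
\chi(\gamma_K,\gamma)=k+(g-1)h-(2g-2)n,\qquad\chi(\gamma_K,\gamma_K)=1.
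$$
Let $m_0(\alpha):=2g-4+\alpha(g-1)$ be the $\alpha$-slope of $(H^{g-2},H^0(H^{g-2}))$.

\begin{lemma}\label{lemext2}
Let $\alpha\geq0$ and let $A'$ be $\alpha$-semistable with $\mu_\alpha(A')>m_0(\alpha)$. Suppose that $A''=A_K$, or that $A''$ is $\alpha$-semistable of the same $\alpha$-slope as $A'$. Then $\Ext^2(A'',A')=0$.
\end{lemma}

\begin{proof}
By semistability $\Hom(E',H^{g-2})=0$. So by \eqref{eqadj}, $F'_-$ is a sum of copies of $\cO(-1)$ and $\cO(-2)$. The map $\Ext^1(E'',E')\ra\Ext^1(F'',F'_-)$ is surjective by Lemma \ref{lemkey}. Indeed its hypothesis follows from $\Hom(E',H^{g-3})=0$ in the first case and from Lemma \ref{lemslope} in the second. Since $\Ext^1(F'',\cO(-2))=H^0(F'')^*$, the map
$$
\Ext^1(F'',F'_-)\ra\Hom(V'',H^1(F'_-))=\Hom(V'',H^1(E'))
$$
is also surjective. Now use \eqref{eqext2}.
\end{proof}

The next argument is similar to those used for small slopes in \cite{mer,bgmmn2}.

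\begin{lemma}\label{lembound}
Let $\alpha>0$ and let $A\not\simeq A_K$ be $\alpha$-stable of type $\gamma$, with $h>0$ and $\mu_\alpha(A)>m_0(\alpha)$. Then $\mu_\alpha(A)<\mu_\alpha(A_K)$ and $\chi(\gamma_K,\gamma)\leq0$.
\end{lemma}

\begin{proof}
Since $h^1(E)>0$, there is a non-zero map $E\ra K$, and hence a non-zero map $A\ra A_K$. Both systems are $\alpha$-stable, so $\mu_\alpha(A)<\mu_\alpha(A_K)$ and $\Hom(A_K,A)=0$. Also $\Ext^2(A_K,A)=0$ by Lemma \ref{lemext2}.
\end{proof}

Note that $\chi(\gamma_K,\gamma)\leq0$ means $\lambda+(g-1)\eta\leq2g-2$. For $\lambda>g-1$ this implies
\begin{equation}\label{eqeta}
\eta<1\qquad\mbox{and}\qquad\lambda\eta\leq\frac{\lambda(2g-2-\lambda)}{g-1}<g-1 .
\end{equation}

\begin{proposition}\label{propflip}
Suppose that $\lambda>g-1$ and that $h\leq0$ or $\chi(\gamma_K,\gamma)\leq0$. For every $\alpha_c\geq0$, the $\alpha_c^+$-stable systems are dense in the stack of $\alpha_c$-semistable systems of type $\gamma$.
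\end{proposition}

\begin{proof}
Here $\alpha_c^+$ denotes a value slightly larger than $\alpha_c$. We have $\eta<1$, so $\mu>2g-3$, and the $\alpha_c$-slope of $\gamma$ exceeds $m_0(\alpha_c)$. By Lemma \ref{lemext2}, $\Ext^2$ vanishes between all $\alpha_c$-semistable systems of this $\alpha_c$-slope. So the stack is smooth of dimension $-\chi(\gamma,\gamma)$. For the same reason, the systems having a filtration with such factors $A_1,\dots,A_r$, of given types $\gamma_i$, form a subset of codimension at least
$$
c:=-\sum_{i<j}\chi(\gamma_i,\gamma_j).
$$
Only finitely many sequences of types occur. So it is enough to find, for each $A$ which is not $\alpha_c^+$-stable, a filtration with $c>0$.

If $A$ is strictly $\alpha_c^+$-semistable, it has a filtration with two factors whose types are proportional to $\gamma$. Then $c>0$, because $\chi(\gamma,\gamma)=n^2(\lambda\eta-g+1)<0$.

Otherwise take the Harder--Narasimhan filtration for $\alpha_c^+$. If $A'$ and $A''$ are $\alpha_c^+$-stable factors of $A_i$ and $A_j$ with $i<j$, then $\Hom(A',A'')=0$, so $\chi(\gamma',\gamma'')\leq0$. It suffices to show that these numbers are not all zero. Take $i=1$ and $j=r$. Then $\lambda'>\lambda>\lambda''$ and $\mu'\leq\mu\leq\mu''$, and so $\eta'>\eta>\eta''$. By Lemma \ref{lembound}, applied at $\alpha_c^+$, either $\eta'\leq0$, or $A'\simeq A_K$, or $A'$ satisfies \eqref{eqeta}. In all cases $\eta'\leq1$. We distinguish three cases.
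\begin{itemize}
\item If $\eta''\leq0$, then \eqref{eqchi2} is negative, since $\lambda'>1$.
\item If $\eta''>0$ and $A'\not\simeq A_K$, then $(\lambda'-1)\eta''+\eta'<\lambda'\eta'<g-1$, and again \eqref{eqchi2} is negative.
\item If $\eta''>0$ and $A'\simeq A_K$, then $h>0$ and $\gamma_1=a\gamma_K$ for some $a\geq1$. Hence $\sum_{j>1}\chi(\gamma_1,\gamma_j)=a\chi(\gamma_K,\gamma)-a^2<0$.
\end{itemize}
This completes the proof.
\end{proof}

\begin{theorem}\label{thmlarge}
Suppose $n\geq2$, $k>(g-1)n$ and $\alpha>0$. Then $G(\alpha;n,d,k)\neq\emptyset$ if and only if either $h\leq0$, or
\begin{equation}\label{eqlarge}
k+(g-1)h\leq(2g-2)n\qquad\mbox{and}\qquad\alpha(gn-k)>d-(2g-2)n .
\end{equation}
When non-empty, $G(\alpha;n,d,k)$ is smooth of dimension $\beta$.
\end{theorem}

\begin{proof}
Let $(E,V)$ be $\alpha$-stable and let $Q$ be the last Harder--Narasimhan quotient of $E$. Since $\mu(Q)\leq\mu$, the image of $V$ in $H^0(Q)$ has dimension at least $\lambda\rk Q>(g-1)\rk Q$. Clifford's theorem for semistable bundles \cite[Theorem 2.1]{bgn} states that $h^0(Q)\leq\rk Q+\frac12\deg Q$ if $0\leq\mu(Q)\leq2g-2$. Hence $\mu\geq\mu(Q)>2g-4$, and so $\mu_\alpha(E,V)>m_0(\alpha)$. Lemma \ref{lemext2} now gives the smoothness, and Lemma \ref{lembound} gives \eqref{eqlarge} when $h>0$.

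Conversely, assume the conditions. It suffices to find an $\alpha_0$-semistable system of type $\gamma$ for some $\alpha_0$ with $0\leq\alpha_0<\alpha$. Indeed, Proposition \ref{propflip} then gives $\alpha_0^+$-stable systems. At the next critical value $\alpha_c$, these form a non-empty open subset of the stack of $\alpha_c$-semistable systems. By the proposition, some of them are also $\alpha_c^+$-stable, and hence $\alpha_c$-stable. After finitely many such steps we reach $\alpha$.

If $h\leq0$, take $\alpha_0=0$ and any semistable bundle. This case of the argument is also valid for $n=1$.

If $h>0$ and $\mu<2g-2$, then $\mu>2g-3$ by \eqref{eqeta}. So $s=g-1$ and $s'=1$, and Theorem \ref{thmbn} gives a stable bundle with $k$ independent sections. Again take $\alpha_0=0$.

If $h>0$ and $\mu\geq2g-2$, then $k<gn$ by \eqref{eqlarge}. Put
$$
\alpha_0:=\frac{d-(2g-2)n}{gn-k},\qquad\gamma':=\gamma-h\gamma_K .
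$$
By \eqref{eqeta} we have $n'=n-h\geq1$. Moreover $h'=0$, and the types $\gamma$, $\gamma'$ and $\gamma_K$ have the same $\alpha_0$-slope. There is an $\alpha_0$-semistable system $A'$ of type $\gamma'$. This is clear if $\alpha_0=0$. If $\alpha_0>0$, then $\mu'>2g-2$, so $\lambda'>g-1$, and the case $h\leq0$ applies. Now take $A'\oplus A_K^{\oplus h}$.
\end{proof}

For $0<k\leq n$ the answer on any curve of genus $g\geq2$ is given by \cite[Theorem A]{bgmmn}. For $g=2$ it is part (a) below, and Theorem \ref{thmlarge} covers all remaining types.

\begin{cor}\label{corg2}
Let $C$ be any curve of genus $2$, and suppose $n\geq2$, $k\geq1$ and $\alpha>0$. Then $G(\alpha;n,d,k)\neq\emptyset$ if and only if one of the following holds:

{\em (a)} $k\leq n$, \ $2k\leq d+n$, \ $\alpha(n-k)<d$ \ and \ $(d,k)\neq(n,n)$;

{\em (b)} $n<k\leq d-n$;

{\em (c)} $k>\max(n,d-n)$, \ $2k\leq d+n$ \ and \ $\alpha(2n-k)>d-2n$.
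\end{cor}

\section{Comments}

\subsection{} For $g\geq3$, $d>2n$ and $n<k\leq(g-1)n$, non-emptiness of $G(\alpha;n,d,k)$ is decided by the finite computation of Theorem \ref{thmhodge}, but we do not have a list of inequalities. The stratum with $\rho=n$ and $\delta=d/2$ has pull-backs of coherent systems on $\PP^1$ as its general members. So one should expect any such list to involve the existence problem in genus 0 for arbitrary $k$.

\subsection{} The zeta functions of the moduli spaces are discussed in \cite[section 8.3]{ln3} for $g=0$ and $k=1$. Theorem \ref{thmhodge} shows that, for a hyperelliptic curve over a finite field of odd characteristic, the zeta function of every $G(\alpha;n,d,k)$ is determined by that of $C$.

\subsection{} All our vanishing statements come from the negative twist in \eqref{eqserre}. For a cover of $\PP^1$ of degree $\geq3$ there is still a sequence like \eqref{eqseq}, but in large genus the corresponding twist has positive degree. It would be interesting to know how much of sections 3 and 6 survives for trigonal curves.

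\end{document}
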